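\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KM}{\mathrm{KM}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\DCO}{\mathrm{DC}_{\Ord}}
\newcommand{\Cof}{\mathrm{Cof}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\otp}{otp}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathscr C}
\newcommand{\of}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}

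\title[KM does not prove that stationary classes split]{Kelley-Morse set theory does not prove that stationary classes can be split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Kelley-Morse set theory $\KM$ does not prove that every stationary class of ordinals splits into two stationary classes. Since splitting follows from the class Fodor principle, this strengthens the theorem of Gitman, Hamkins and Karagila that $\KM$ does not prove that principle. In fact splitting can fail everywhere. Every countable model of $\KM$ has the same sets as a model of $\KM$ in which each stationary class has a stationary subclass on which the club filter is an ultrafilter, and in which $\Ord$ is a countable union of nonstationary classes. No large cardinals are used. Any prescribed stationary class with fat complement can be made unsplittable, and when $V=L$ no other class can.
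\end{abstract}

\maketitle

\section{Introduction}

By the \emph{class splitting principle} we mean the statement that every stationary class of ordinals is the union of two disjoint stationary classes. A stationary class with no such decomposition will be called an \emph{atom}. The atoms are exactly the classes on which the class club filter is an ultrafilter. Solovay \cite{Sol} proved in ZFC that a stationary subset of a regular uncountable cardinal $\kappa$ splits into $\kappa$ many stationary pieces. We ask whether the weakest form of his theorem holds for classes in Kelley-Morse set theory $\KM$.

Solovay's argument rests on Fodor's lemma. It works for classes given the \emph{class Fodor principle}, which says that a regressive class function on a stationary class is constant on a stationary subclass (theorem~\ref{t.fodor}). But Gitman, Hamkins and Karagila \cite{GHK} showed that $\KM$ does not prove this principle: every countable model of $\KM$ has an extension, with the same sets, in which some $F:\Ord\to\omega$ is constant on no stationary class. Their construction builds on Karagila's failures of Fodor's lemma in ZF \cite{Kar}, and a related symmetric model is due to Larson and Shelah \cite{LS1}. More recently, Gitman, Hamkins and Johnstone \cite{GHJ} have established further weaknesses of $\KM$, including failures of parameter-free class choice and of the \L o\'s theorem.

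These results leave room for splitting to be provable. When the construction of \cite{GHK} is carried out over a model of class choice, every stationary class of the resulting model splits (remark~\ref{r.old}). Moreover, global choice provides ladder systems, and in ZF a ladder system together with dependent choice suffices to split the ordinals of countable cofinality \cite{LS1}. The familiar unsplittable sets, such as $\omega_1$ under determinacy, come with large cardinal strength. Nevertheless, atoms can be ubiquitous in $\KM$ at no cost in consistency strength.

Recall that a class is \emph{fat} if its intersection with each class club contains closed sets of arbitrarily large order type.

\begin{maintheorem}
If $\KM$ is consistent, then it does not prove the class splitting principle. Indeed, every countable model $\V$ of $\KM$ has the same sets as a model $\V^+$ of $\KM$ in which
\begin{enumerate}
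\item every stationary class contains an atom, and
\item some class function $F:\Ord\to\omega$ is constant on no stationary class.
\end{enumerate}
Any one stationary class of $\V$ with fat complement can in addition be made an atom of $\V^+$. If $\V$ satisfies the dependent choice scheme $\DCO$, then $\V^+$ can be taken to contain all the classes of $\V$.
\end{maintheorem}

For example, if the inaccessible cardinals form a stationary class, then the club filter can be made an ultrafilter on them. The hypothesis that the complement is fat is optimal, in the following sense.

\begin{theorem}\label{t.L}
Assume $\KM$ and that every set is constructible. Then every atom has fat complement.
\end{theorem}

To make a class $S$ an atom we must shoot, for every class $A$, a club avoiding either $S\cap A$ or $S\setminus A$, and each such club brings new classes to be dealt with. Over a countable model these tasks can be listed externally, but the union of the resulting chain has no reason to satisfy second-order comprehension. We secure comprehension by making the decisions uniformly. Whenever we decide a class defined from finitely many generic objects, we decide it in the same way for all copies of those objects. We derive the consistency of this procedure from the Halpern--L\"auchli theorem.

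The idea of using that theorem to obtain an invariant ultrafilter is due to Halpern and L\'evy \cite{HLe}. The new difficulties here are that each generic object is added by a forcing depending on the earlier ones, and that the ultrafilter must turn out to be the club filter. From \cite{GHK} we take the analysis of class club shooting and the method of obtaining clause (2).

Two things are left open. Unlike the theorem of \cite{GHK}, ours may discard some classes of $\V$ when $\DCO$ fails there. And we do not determine whether, outside $L$, the entire class of ordinals of cofinality $\omega$ can be an atom. See section~\ref{s.questions}.

\section{Second-order set theory and class forcing}

Models have the form $\V=\gen{V,\in,\C}$, where $\C$ is the collection of classes. The theory $\KM$ includes global choice and comprehension for all second-order formulas. An \emph{extension} of $\V$ always means a model with the same sets and possibly more classes. A family of classes is \emph{coded} if it consists of the sections $Z_x$ of a single class $Z$. Writing $Z\res\alpha=Z\cap(\alpha\times V)$, the scheme $\DCO$ asserts, for each second-order $\varphi$ with parameters, that
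$$\forall\alpha\,\forall X\,\exists Y\,\varphi(\alpha,X,Y)\ \to\ \exists Z\,\forall\alpha\,\varphi(\alpha,Z\res\alpha,Z_\alpha).$$
The special case in which $\varphi$ does not mention $X$ is the class choice scheme $\CC$.

\begin{theorem}[{\cite{Mar,MM}; see \cite[chapter 2]{Wil}}]\label{t.marek}
If $\gen{V,\in,\C}\models\KM$ and $A\in\C$, then there is $\C'\of\C$ with $A\in\C'$ such that $\gen{V,\in,\C'}\models\KM+\DCO$.
\end{theorem}

Here $\C'$ consists of the classes constructible from $A$ and a global well-order. The cited works show that these form a model of $\KM+\CC$. The order of construction well-orders them definably, and so $\DCO$ follows by always taking the least witness.

A class forcing is \emph{distributive} if the intersection of any coded set-indexed family of open dense classes is dense. Such forcing has definable forcing relations, adds no sets and preserves $\KM$ (see \cite{Ant} and \cite[\S4]{GHK}). A two-step iteration of distributive forcings is distributive. Since no sets are added, we may take a \emph{$\P$-name} to be a class $\dot X\of\P\times V$, with value $\{x\mid\exists p\in G\ (p,x)\in\dot X\}$.

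\begin{lemma}\label{l.dc}
Distributive class forcing preserves $\KM+\DCO$.
\end{lemma}

\begin{proof}
Suppose $p$ forces $\forall\alpha\,\forall X\,\exists Y\,\varphi(\alpha,X,Y)$. Given $\alpha$ and a name $\dot X$, take a maximal antichain below $p$ of conditions that force $\varphi(\alpha,\dot X,\dot Y)$ for some name $\dot Y$. Choosing these names by $\CC$ and mixing them gives a single $\dot Y$ for which $p$ forces $\varphi(\alpha,\dot X,\dot Y)$. Now use $\DCO$ to choose such names $\dot Y_\alpha$ successively, with $\dot X$ naming the sequence of the earlier ones. Together they name the required class $Z$.
\end{proof}

Our models need not be $\omega$-standard. The word \emph{finite} is always meant in the sense of the model, and inductions on finite objects take place inside the model, as $\KM$ permits for all second-order formulas. Within such inductions, talk of generic extensions abbreviates the use of the forcing relation.

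A set of ordinals is \emph{closed} if it contains the supremum of each of its nonempty subsets. For $B,R\of\Ord$, let
\begin{align*}
\Tr(B)&=\{\delta\mid\cf\delta>\omega\text{ and }B\cap\delta\text{ is stationary in }\delta\},\\
R^\circ&=\{\delta\in R\mid\cf\delta\le\omega\text{ or }R\text{ contains a club subset of }\delta\}.
\end{align*}
We call $B$ \emph{nonreflecting} if $\Tr(B)=\emptyset$. This property passes to subclasses and finite unions, and it is absolute to extensions.

\begin{lemma}\label{l.basic}\
\begin{enumerate}
\item $R^\circ$ contains the limit points of every closed set or club contained in $R$. Consequently $(R^\circ)^\circ=R^\circ$, and $R^\circ$ is fat if $R$ is.
\item If $S$ is stationary, then so is $S\setminus\Tr(S)$.
\item If $R$ is fat and $B$ is nonreflecting, then $R\setminus B$ is fat.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate from the definitions. For (2), given a club $C$, let $\delta$ be the least limit point of $C$ lying in $S$. If $\cf\delta>\omega$, then the smaller limit points of $C$ form a club in $\delta$ avoiding $S$. So $\delta\notin\Tr(S)$. For (3), given a club $C$ and a regular uncountable $\mu$, take a closed $c\of R\cap C$ of order type $\mu+1$. Intersecting $c$ with a club in $\max c$ that avoids $B$, we find closed subsets of $(R\setminus B)\cap C$ of every successor order type below $\mu$.
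\end{proof}

\section{Positive instances of the class splitting principle}

We begin with the class form of Solovay's argument.

\begin{theorem}\label{t.fodor}
In $\KM$, the class Fodor principle implies the class splitting principle.
\end{theorem}

\begin{proof}
Suppose $S$ is an atom. We may assume that it consists of limit ordinals. For each $\delta$ in the stationary class $S'=S\setminus\Tr(S)$, choose a club $c_\delta\of\delta$ disjoint from $S$, using an $\omega$-sequence of successor ordinals if $\cf\delta=\omega$. By comprehension, let $C$ be the class of $\alpha$ for which $S_\alpha=\{\delta\in S'\mid\alpha\in c_\delta\}$ is stationary.

Suppose $c_\delta\ne C\cap\delta$ for stationarily many $\delta\in S'$. Then the least point of disagreement has a constant value $\alpha$ on a stationary class $T\of S'$. If $\alpha\in C$, then $T$ and $S_\alpha$ are disjoint stationary subclasses of the atom $S$. If $\alpha\notin C$, then $T\of S_\alpha$ although $S_\alpha$ is nonstationary. Both cases are absurd. Hence $c_\delta=C\cap\delta$ for unboundedly many $\delta$. But then $C$ is a club disjoint from $S$, a contradiction.
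\end{proof}

Next we prove theorem~\ref{t.L}, for which no Fodor principle is needed. The following lemma gives a winning strategy for the splitting player in the game of Larson and Shelah \cite{LS2}, who observed that there is one in $L$ for $\omega_1$. Its proof is the usual proof of $\diamondsuit$.

\begin{lemma}\label{l.game}
Assume $V=L$ and let $\mu$ be regular and uncountable. There is a function $\chi$ such that for every stationary $T\of\mu$ and each $i<2$, the set $\{\xi\in T\mid\chi(\xi,T\cap\xi)=i\}$ is stationary.
\end{lemma}

\begin{proof}
Define $\chi(\xi,t)$ for $t\of\xi<\mu$ by recursion on $\xi$. Call $(c,i)$ \emph{bad} for $(\xi,t)$ if $c$ is club in $\xi$, $i<2$, and no $\eta\in c\cap t$ has $\chi(\eta,t\cap\eta)=i$. Let $\chi(\xi,t)$ be the second coordinate of the $<_L$-least bad pair, or $0$ if there is none.

Suppose $T$ is stationary and $(c,i)$ is the least bad pair for $(\mu,T)$. Take $M\prec L_{\mu^+}$ containing $T$, $c$ and the function $\eta\mapsto\chi(\eta,T\cap\eta)$, with $\xi=M\cap\mu\in T$. By condensation, $(c\cap\xi,i)$ is the least bad pair for $(\xi,T\cap\xi)$. So $\chi(\xi,T\cap\xi)=i$, although $\xi\in c\cap T$. This contradicts badness.
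\end{proof}

\begin{proof}[Proof of theorem~\ref{t.L}]
Suppose the complement of $S$ is not fat. Fix a club $C_0$ and an ordinal $\beta$ such that $S$ meets every closed subset of $C_0$ of order type $\beta+1$. Fix a regular uncountable $\mu>\beta$. Then $S\cap\delta$ is stationary in $\delta$ whenever $\delta$ is a limit point of $C_0$ of cofinality $\mu$.

Jensen's global square principle \cite[VI.6]{Dev} provides in $L$ a definable sequence of clubs $c_\alpha\of\alpha$, for singular limit ordinals $\alpha$, with two properties: $\otp c_\alpha<\alpha$, and every limit point $\gamma<\alpha$ of $c_\alpha$ is singular and has $c_\gamma=c_\alpha\cap\gamma$. Write $c(\xi)$ for the $\xi$th element of a set $c$. For limit ordinals $\alpha$ with $\cf\alpha\le\mu$, define recursively
$$d_\alpha=\begin{cases}\alpha&\text{if }\alpha\le\mu,\\ \{c_\alpha(\xi)\mid\xi\in d_{\otp c_\alpha}\}\setminus(\mu+1)&\text{if }\alpha>\mu.\end{cases}$$
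By induction, $d_\alpha$ is club in $\alpha$ and has order type at most $\mu$. Also $d_\gamma=d_\alpha\cap\gamma$ for each limit point $\gamma<\alpha$ of $d_\alpha$. Indeed, if $\alpha>\mu$, then such a $\gamma$ exceeds $\mu$ and has the form $c_\alpha(\eta)$ for a limit point $\eta$ of $d_{\otp c_\alpha}$. Then $c_\gamma=c_\alpha\cap\gamma$ has order type $\eta$, and the induction hypothesis applies.

Take $\chi$ from lemma~\ref{l.game}. If $\alpha\in S$ and $d_\alpha$ is defined with order type $\xi<\mu$, give $\alpha$ the color
$$\chi\bigl(\xi,\{\eta<\xi\mid d_\alpha(\eta)\in S\}\bigr).$$
Give the other elements of $S$ the color $0$.

Let $C$ be any club, and let $\delta$ be a limit point of $C\cap C_0$ of cofinality $\mu$. Then $T=\{\eta<\mu\mid d_\delta(\eta)\in S\}$ is stationary in $\mu$. For limit $\xi\in T$, coherence shows that $d_\delta(\xi)$ has color $\chi(\xi,T\cap\xi)$. So both colors are stationary in $\delta$, and both occur in $C$. Thus $S$ splits.
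\end{proof}

\section{Shooting clubs and adding nonreflecting classes}

For $R\of\Ord$, let $\Q(R)$ be the class of closed sets $c\of R$, ordered by end-extension. For fat stationary sets this forcing was studied by Abraham and Shelah \cite{AS}.

\begin{lemma}\label{l.shoot}
Let $R$ be fat. Then $\Q(R)$ is distributive, adds a club contained in $R$, and preserves the fatness of every fat subclass of $R$. It also preserves the stationarity of every stationary subclass of $R^\circ$.
\end{lemma}

\begin{proof}
All but the last assertion is proved in \cite[\S5]{GHK}. Let $Y\of R^\circ$ be stationary, let $\dot C$ name a club, and let $c_0$ be a nonempty condition. There is a club $C'$ of limit ordinals $\theta>\max c_0$ with the following property: for each $\alpha<\theta$, every condition bounded below $\theta$ has an extension that has its maximum in $(\alpha,\theta)$ and forces some ordinal of $(\alpha,\theta)$ into $\dot C$.

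Let $\delta\in Y$ be a limit point of $C'$. Since $\delta\in R^\circ$, there is a continuous increasing sequence $\gen{\theta_\xi\mid\xi<\cf\delta}$ in $C'$, cofinal in $\delta$, with $\theta_\xi\in R$ at all limit $\xi$. Build a descending sequence of conditions $c_\xi$ with $\max c_\xi\le\theta_\xi$. Let $c_{\xi+1}$ have its maximum in $(\theta_\xi,\theta_{\xi+1})$ and force an ordinal of that interval into $\dot C$. At a limit $\xi$, take the union and add $\theta_\xi$. Then $\bigcup_\xi c_\xi\cup\{\delta\}$ is a condition forcing $\delta\in\dot C$.
\end{proof}

\begin{remark}\label{r.old}
The model of \cite{GHK} is the union of the models $\W_k=\V[F][C_0,\dots,C_k]$, where $F:\Ord\to\omega$ is Cohen generic and $C_m$ is a club shot through $B_m=\{\alpha\mid F(\alpha)>m\}$. By lemmas~\ref{l.basic} and~\ref{l.shoot}, a class $X$ of $\W_k$ is stationary in the union exactly when every $X\cap B_m^\circ$ is stationary in $\W_k$. Suppose $X$ is such a class and $\V\models\CC$. Then $\W_k\models\CC$, so $X\cap(B_m^\circ\setminus B_{m+1}^\circ)$ is stationary in $\W_k$ for infinitely many $m$. Dealing these pieces alternately into two classes splits $X$. So that model has no atoms.
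\end{remark}

For $X\of\Ord$, let $\N(X)$ be the standard forcing to add a nonreflecting subclass of $X$. Conditions are functions $s:\alpha\to2$, for ordinals $\alpha$, such that $s^{-1}\{1\}$ is a nonreflecting subset of $X$. They are ordered by extension.

\begin{lemma}\label{l.seed}
The forcing $\N(X)$ is distributive, adds a nonreflecting class $H\of X$, and preserves fatness. If $Y$ is stationary in the ground model, then $Y\setminus H$ is stationary, and so is $Y\cap H$ when $Y\of X$.
\end{lemma}

\begin{proof}
Below any condition, build a descending sequence $\gen{s_\xi\mid\xi\in\Ord}$ with domains $\delta_\xi$. Take unions at limits, and let $s_{\xi+1}$ be any desired extension of $s_\xi{}^\frown0$. At a limit $\xi$ the union is a condition, since it vanishes on the club $\{\delta_\eta\mid\eta<\xi\}$. This proves distributivity.

Given a name $\dot C$ for a club, arrange that $s_{\xi+1}$ forces an ordinal of $(\delta_\xi,\delta_{\xi+1})$ into $\dot C$. Then $s_\xi$ forces $\delta_\xi\in\dot C$ for each limit $\xi$, and these $\delta_\xi$ form a club $C'$ in the ground model. Each subset of $C'$ is forced into $\dot C$ by some $s_\xi$, so fatness is preserved. Finally, choose a limit $\xi$ with $\delta_\xi\in Y$. The condition $s_\xi{}^\frown0$ shows that $Y\setminus H$ is stationary. When $Y\of X$, the condition $s_\xi{}^\frown1$ does the same for $Y\cap H$.
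\end{proof}

We now prepare the ground model.

\begin{lemma}\label{l.prep}
Let $\V\models\KM+\DCO$ be countable, and let $S$ be a stationary class with fat complement. Then $\V$ has an extension satisfying $\KM+\DCO$ with a club $C$, a function $F:\Ord\to\omega$, and a coded sequence $\Ord=R_0\supseteq R_1\supseteq\cdots$ such that
\begin{enumerate}
\item each $R_n$ is fat, $R_n^\circ=R_n$, and $F\ge n$ on $R_n$;
\item $S\cap C$ is nonreflecting, and $S\cap C\cap R_n$ is stationary for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\Ord\setminus\Tr(S)$. This class contains $(\Ord\setminus S)^\circ$, so lemma~\ref{l.basic}(1) shows that it is fat and that $R^\circ=R$. Force with $\Q(R)$ to add a club $C\of R$. The class $S\cap R$ is stationary by lemma~\ref{l.basic}(2), and it remains so by lemma~\ref{l.shoot}. Hence $S\cap C$ is stationary. It does not reflect at points of $C$, since $C\of R$, and it is bounded below every other limit ordinal.

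Next add $F:\Ord\to\omega$ generically by initial segments, and let $R_n=\{\alpha\mid F(\alpha)\ge n\}^\circ$. Fix $n$ and a name $\dot C$ for a club. Build a descending sequence as in lemma~\ref{l.seed}, but now put $s_{\xi+1}(\delta_\xi)=n$. For each limit $\xi$, the condition $s_{\xi+1}$ forces $\delta_\xi\in\dot C\cap R_n$. These $\delta_\xi$ form a club in the model over which we are forcing. It follows that $R_n$ is fat and that $S\cap C\cap R_n$ is stationary. Both steps preserve $\DCO$ by lemma~\ref{l.dc}.
\end{proof}

Until the end of the proof of theorem~\ref{t.main}, we let $\V$ denote this prepared model, and we write $S$ for $S\cap C$. In $\V$ or any extension, call $Y\of\Ord$ \emph{large} if $Y\cap R_n$ is stationary for every $n$, and \emph{small} otherwise. A finite union of small classes is small, and small classes stay small in further extensions. The class $S$ is large and nonreflecting in $\V$.

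\begin{lemma}\label{l.step}
Work in an extension of $\V$ satisfying $\KM$ in which every $R_n$ is fat.
\begin{enumerate}
\item If $B$ is nonreflecting, then $\Ord\setminus B$ is large. Also $\Q(R_n\setminus B)$ is distributive, keeps every $R_m$ fat, and preserves the largeness of classes disjoint from $B$.
\item The forcing $\N(X)$ is distributive and keeps every $R_m$ fat. If $Y$ is large, then $Y\setminus H$ is large in the extension, and so is $Y\cap H$ when $Y\of X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $R_m\setminus B$ is fat by lemma~\ref{l.basic}(3). For $m\ge n$ it is contained in $(R_n\setminus B)^\circ$, because $R_n^\circ=R_n$ and $B$ is nonreflecting. So lemma~\ref{l.shoot}, applied to the classes $R_m\setminus B$ and $Y\cap R_m$, gives (1). Lemma~\ref{l.seed} gives (2).
\end{proof}

\section{Finite diagrams of class forcing}

We shall iterate these two kinds of forcing finitely often, keeping track of which earlier generic objects each step depends on. The following definition is a simultaneous recursion on a natural number, the \emph{rank} of a type. Lemma~\ref{l.diagram} is proved along with it.

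\begin{definition}
A \emph{diagram} is a finite set $D$ of \emph{nodes}, where each node $v$ is equipped with a type $t_v$ and an embedding $e_v$ of the domain of $t_v$ into $D$. An \emph{embedding} $e:D\to D'$ is an injection with $t_{e(v)}=t_v$ and $e_{e(v)}=e\circ e_v$ for all $v\in D$.

A \emph{type} $t$ consists of a diagram $D_t$, called its \emph{domain}, whose nodes have types of lower rank, together with data of one of two kinds.
\begin{enumerate}
\item A \emph{seed type} specifies a $\P_{D_t}$-name $\dot X_t$, forced to be large and disjoint from $U_{D_t}$. We put $\dot\Q_t=\N(\dot X_t)$.
\item A \emph{club type} specifies a number $n_t<\omega$ and a $\P_{D_t}$-name $\dot B_t$, forced to be a subclass of $U_{D_t}$. We put $\dot\Q_t=\Q(R_{n_t}\setminus\dot B_t)$.
\end{enumerate}

The forcing $\P_D$ consists of the functions $p$ on $D$ such that, for each node $v$ of type $t$, the function $p\circ e_v$ is a condition of $\P_{D_t}$ and forces $p(v)\in\dot\Q_t$. It is ordered coordinatewise.

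A node $v$ of seed type adds a generic nonreflecting class $H_v$. The \emph{seeds} of $D$ are these nodes together with an extra symbol $*$, which is fixed by all embeddings and has $H_*=S$. Finally, $U_D$ is the union of the classes $H_v$ over all seeds $v$ of $D$. It is nonreflecting.
\end{definition}

Types and diagrams are finite configurations of classes, and we regard each as a single class. The nodes in the range of $e_v$ are the \emph{ancestors} of $v$. A \emph{subdiagram} is a subset closed under ancestors. Let $\gen v$ be the subdiagram consisting of $v$ and its ancestors, and let $\gen *=\emptyset$. We use the following immediate facts without comment.
\begin{itemize}
\item Two embeddings that agree at $v$ agree on $\gen v$.
\item If two diagrams intersect in a common subdiagram, their union is a diagram.
\item A function on $D$ is a condition just when its restriction to each $\gen v$ is one.
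\end{itemize}

We write $G_D$ for a generic filter on $\P_D$. If $e:D\to D'$ is an embedding and $\dot X$ is a $\P_D$-name, then $X^e$ is the value of $\dot X$ under the filter $\{r\circ e\mid r\in G_{D'}\}$. In particular, a node $v$ of type $t$ has its own class $X_v=X_t^{e_v}$ or $B_v=B_t^{e_v}$, and its own forcing $\Q_v$.

\begin{lemma}\label{l.diagram}
Let $E$ be a subdiagram of $D$.
\begin{enumerate}
\item If $p\in\P_D$ and $r\le p\res E$ in $\P_E$, then $r\cup p\res(D\setminus E)\in\P_D$. Hence $G_D$ restricts to a generic filter $G_E$.
\item The forcing $\P_D$ is distributive and keeps every $R_n$ fat. The model $\V[G_D]$ arises from $\V[G_E]$ by forcing with the $\Q_v$ for $v\in D\setminus E$ in succession, in any order that puts ancestors first.
\item If $Y$ is large in $\V[G_E]$ and disjoint from $U_E$, then $Y\setminus U_D$ is large in $\V[G_D]$.
\end{enumerate}
\end{lemma}

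\begin{proof}
The requirement on $p(v)$ persists when the values at the ancestors of $v$ are strengthened. This gives (1), by induction on the rank of $t_v$.

For (2) and (3), induct on $|D|$. Let $w\in D\setminus E$ be an ancestor of no node, and let $D^-=D\setminus\{w\}$. The forcing $\Q_w$ is first-order definable from $X_w$, or from $B_w$ and the $R_n$. So it is the same whether computed from the ancestors of $w$ or in $\V[G_{D^-}]$. By (1), a condition of $\P_{D^-}$ forces $c\in\Q_w$ exactly when its restriction to the ancestors of $w$ does. Thus $\P_D$ is the two-step iteration $\P_{D^-}*\dot\Q_w$, and lemma~\ref{l.step} gives (2). Applied to $Y\setminus U_{D^-}$, the same lemma gives (3), since $B_w\of U_{D^-}$ when $w$ has club type.
\end{proof}

\begin{definition}
A \emph{system} is a coded family $\Sigma$ of types that includes every type occurring in the domain of one of its members. A \emph{$\Sigma$-diagram} is a diagram all of whose types are in $\Sigma$. For a seed $v$ of $D$, let
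$$K^D_v=H_v\setminus\bigcup\{H_u\mid u\text{ is a seed of }D\text{ and }u\neq v\}.$$
The system $\Sigma$ is \emph{good} if $\P_D$ forces $K^D_v$ to be large, for every $\Sigma$-diagram $D$ and every seed $v$ of $D$.
\end{definition}

A diagram may contain many nodes of the same type, with the same ancestors or with different ones. So admitting a type into a good system is a commitment about all its copies at once. The empty system is good. The union of a coded chain of good systems is good, since a diagram uses only finitely many types.

\begin{lemma}\label{l.add}
Let $\Sigma$ be good, and let $t$ be a type whose domain is a $\Sigma$-diagram. Then $\Sigma\cup\{t\}$ is good in each of the following cases.
\begin{enumerate}
\item The type $t$ is a seed type.
\item The type $t$ is a club type, and for every $\Sigma$-diagram $D'$, every seed $u$ of $D'$ and all embeddings $e_1,\dots,e_m:D_t\to D'$, it is forced that $K^{D'}_u\setminus\bigcup_kB_t^{e_k}$ is large.
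\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $t\notin\Sigma$. A $(\Sigma\cup\{t\})$-diagram then consists of a $\Sigma$-diagram $D'$ and some nodes of type $t$, all of whose ancestors lie in $D'$. Adjoin these nodes one at a time.

In case (1), suppose we have reached $D$ and now adjoin $w$. For an old seed $u$, the class $K_u^{D\cup\{w\}}=K_u^D\setminus H_w$ is large by lemma~\ref{l.step}(2). The class $X_w\setminus U_D$ is large in $\V[G_D]$ by lemma~\ref{l.diagram}(3). Hence $K_w^{D\cup\{w\}}=(X_w\setminus U_D)\cap H_w$ is large, again by lemma~\ref{l.step}(2).

In case (2) there are no new seeds. Let $e_1,\dots,e_m$ be the embeddings attached to the new nodes. By lemma~\ref{l.step}(1), the class $K^{D'}_u\setminus\bigcup_kB_t^{e_k}$ stays large at every step.
\end{proof}

\section{Deciding a class on a seed}

We use the finite form of the Halpern--L\"auchli theorem. Write $T(h)$ for level $h$ of a tree $T$.

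\begin{theorem}[\cite{HLa}]\label{t.HL}
Let $T_1,\dots,T_d$ be finitely branching rooted trees of height $\omega$ without terminal nodes. There is $\ell<\omega$ with the following property. For every coloring of $\prod_aT_a(\ell)$ with two colors, there are $h<\ell$, a tuple $\tau\in\prod_aT_a(h)$ and sets $M_a\of T_a(\ell)$ such that
\begin{itemize}
\item every immediate successor of $\tau_a$ has an element of $M_a$ at or above it, and
\item the coloring is constant on $\prod_aM_a$.
\end{itemize}
\end{theorem}

We allow $d=0$, in which case there is a single tuple and the statement is trivial. The next lemma is the heart of the construction.

\begin{lemma}\label{l.key}
Let $\Sigma$ be good, let $D$ be a $\Sigma$-diagram with a seed $v$, and let $p\in\P_D$. Let $\dot A_0,\dot A_1$ be $\P_D$-names for complementary classes of ordinals. Then there are $q\le p$ and $i<2$ such that $\Sigma\cup\{t\}$ is good, where $t$ is the club type with domain $D$, with $n_t=0$, and with
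$$B_t=\begin{cases}H_v\cap A_i&\text{if }q\in G_D,\\ \emptyset&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Each $\Q_w$ is atomless, so by lemma~\ref{l.diagram}(2) distinct nodes receive distinct generic objects. After strengthening $p$, we may therefore assume that its values at distinct nodes of the same type have no common extension.

Let $E=\gen v$, and work in $\V[G_E]$, where $p\res E\in G_E$. For the moment we consider only $\Sigma$-diagrams $D'$ having $E$ as a subdiagram, and embeddings that are the identity on $E$. A \emph{condition on $D'$} will mean an element of the quotient $\P_{D'}/G_E$, that is, a function $r$ on $D'\setminus E$ such that $s\cup r\in\P_{D'}$ for some $s\in G_E$. Let $\bar p=p\res(D\setminus E)$.

For a condition $q\le\bar p$ on $D$ and $i<2$, an \emph{obstruction} to $(q,i)$ consists of a diagram $D'$, a condition $r$ on $D'$, and embeddings $e_1,\dots,e_m:D\to D'$ with $m\ge1$, such that
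$$r\circ e_k\le q\ \text{ for all }k,\qquad\text{and}\qquad r\Vdash K^{D'}_v\setminus\bigcup_kA_i^{e_k}\text{ is small.}$$

\medskip\noindent\emph{Claim. Some pair $(q,i)$ has no obstruction.}\medskip

Suppose otherwise. Since $\Sigma$ is coded, an obstruction can be described by a set, using indices in place of types. So comprehension and global choice let us select an obstruction for every pair. We shall assemble finitely many of these into a violation of goodness.

Enumerate $D\setminus E$ as $v_1,\dots,v_d$, and let $I_a=\{b\mid v_b\in\gen{v_a}\}$. Thus $a\in I_a$, and $I_b\of I_a$ for $b\in I_a$. In an obstruction, say that a node $x$ is \emph{active in position $a$} if $x=e_k(v_a)$ for some $k$. A node has at most one position. Indeed, if $e_k(v_a)=e_l(v_b)=x$, then $v_a$ and $v_b$ have the same type and $r(x)$ extends both $p(v_a)$ and $p(v_b)$, so $a=b$. For $x=e_k(v_a)$ and $b\in I_a$, put $x_b=e_k(v_b)$. This does not depend on the choice of $k$.

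\medskip\noindent\emph{The trees.} We build trees $T_1,\dots,T_d$ level by level, together with a condition $q_\tau\le\bar p$ on $D$ for each tuple $\tau\in\prod_aT_a(h)$, so that
\begin{enumerate}
\item[(a)] $q_\tau(v_a)$ depends only on $\tau\res I_a$, and
\item[(b)] $q_\sigma\le q_\tau$ whenever $\sigma$ lies above $\tau$ in every coordinate.
\end{enumerate}
The tuple of roots receives $\bar p$. Given level $h$, let $O_{\tau,i}$ be the selected obstruction to $(q_\tau,i)$, and let $r_{\tau,i}$ be its condition. The immediate successors of $\rho\in T_a(h)$ are the triples $(\tau,i,x)$ such that $\tau_a=\rho$ and $x$ is active in position $a$ in $O_{\tau,i}$. There are finitely many, and there is at least one. For a tuple $\sigma$ on level $h+1$, let $\sigma^-$ be the tuple of predecessors, and define
$$q_\sigma(v_a)=\begin{cases}r_{\tau,i}(x)&\text{if }\sigma_a=(\tau,i,x)\text{ and }\sigma_b=(\tau,i,x_b)\text{ for all }b\in I_a,\\ q_{\sigma^-}(v_a)&\text{otherwise.}\end{cases}$$

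Requirement (a) is clear. In the first case $\sigma^-\res I_a=\tau\res I_a$, so $r_{\tau,i}(x)$ extends $q_\tau(v_a)=q_{\sigma^-}(v_a)$. This gives (b). To see that $q_\sigma$ is a condition, check its restriction to each $\gen{v_a}$ by induction on rank. In the first case, every $b\in I_a$ also falls under the first case, so this restriction is a copy of $r_{\tau,i}\res\gen x$. In the second case, it comes from $q_{\sigma^-}$ by strengthening the values at the ancestors of $v_a$, so lemma~\ref{l.diagram}(1) applies.

\medskip\noindent\emph{The diagram.} Take $\ell$ from theorem~\ref{t.HL}. Let $D^*$ consist of $E$ together with new nodes $(a,\sigma\res I_a)$, for $1\le a\le d$ and $\sigma\in\prod_bT_b(\ell)$. Define $j_\sigma:D\to D^*$ to be the identity on $E$ and to send $v_a$ to $(a,\sigma\res I_a)$. Give that node the type of $v_a$ and the embedding $j_\sigma\circ e_{v_a}$, which depends only on $\sigma\res I_a$. Then $D^*$ is a $\Sigma$-diagram and each $j_\sigma$ is an embedding. By (a), there is a condition $r^*$ on $D^*$ with $r^*\circ j_\sigma=q_\sigma$ for all $\sigma$.

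Consider any triple $(\tau,i,g)$ of the following kind. The tuple $\tau$ is on a level $h<\ell$, and $i<2$. The function $g$ assigns to each active node $x$ of $O_{\tau,i}=(D',r,e_1,\dots,e_m)$, say in position $a$, an element $g(x)\in T_a(\ell)$ at or above $(\tau,i,x)$. The active nodes together with $E$ form a subdiagram $D''$ of $D'$. Define $f:D''\to D^*$ to be the identity on $E$ and, for $x$ in position $a$, put
$$f(x)=\bigl(a,\gen{g(x_b)\mid b\in I_a}\bigr).$$
This map is injective, because distinct nodes in position $a$ correspond to distinct elements of $T_a(h+1)$. For each $k$ we have
\begin{equation}\label{e.factor}
f\circ e_k=j_\sigma,\qquad\text{where }\sigma_a=g(e_k(v_a))\text{ for all }a.
\end{equation}
As the ranges of the $e_k$ cover $D''$, it follows that $f$ is an embedding. The tuple $\sigma'$ on level $h+1$ below this $\sigma$ has $\sigma'_a=(\tau,i,e_k(v_a))$, and so $q_{\sigma'}=r\circ e_k$. By (b), therefore, $r^*\circ f\le r\res D''$.

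Extend $f$ to an embedding of $D'$ by adjoining to $D^*$ fresh copies of the nodes of $D'\setminus D''$, and give those copies the values prescribed by $r$. By lemma~\ref{l.diagram}(1), the result is still a condition. Doing this for each of the finitely many triples $(\tau,i,g)$, with separate fresh nodes each time, we obtain a $\Sigma$-diagram $D^{**}$ and a condition $r^{**}$ on it. For every triple, $r^{**}\circ f\le r$.

\medskip\noindent\emph{The contradiction.} Force below $r^{**}$. Since $K^{D^{**}}_v\of K^{f[D']}_v$, the definition of an obstruction shows that each of the finitely many classes
$$N_{\tau,i,g}=K_v^{D^{**}}\setminus\bigcup_kA_i^{f\circ e_k}$$
is small. But $K_v^{D^{**}}$ is large, because $\Sigma$ is good. So some $\delta\in K_v^{D^{**}}$ belongs to none of them.

Color $\sigma\in\prod_aT_a(\ell)$ with the unique $i<2$ such that $\delta\notin A_i^{j_\sigma}$. Theorem~\ref{t.HL} gives a tuple $\tau$ and sets $M_a$ such that $\prod_aM_a$ has a constant color $i$. For each node $x$ active in position $a$ in $O_{\tau,i}$, choose $g(x)\in M_a$ at or above $(\tau,i,x)$. By \eqref{e.factor}, every $f\circ e_k$ equals $j_\sigma$ for some $\sigma\in\prod_aM_a$. Hence $\delta\notin A_i^{f\circ e_k}$ for all $k$, and so $\delta\in N_{\tau,i,g}$. This contradiction proves the claim.

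\medskip
Return now to $\V$. By the claim, there are $\bar q\le\bar p$, $i<2$ and $s\le p\res E$ such that $q=s\cup\bar q\in\P_D$ and $s$ forces that $(\bar q,i)$ has no obstruction. We verify condition (2) of lemma~\ref{l.add} for the resulting type $t$.

Suppose that $r\in\P_{D'}$ forces $K^{D'}_u\setminus\bigcup_kB_t^{e_k}$ to be small, for some $\Sigma$-diagram $D'$, seed $u$ and embeddings $e_k:D\to D'$. Strengthen $r$ so that for each $k$, either $r\circ e_k\le q$ or $r$ forces $B_t^{e_k}=\emptyset$. Discard the $e_k$ for which the first alternative fails. Discard also those with $e_k(v)\ne u$, since for these $B_t^{e_k}\of H_{e_k(v)}$ is disjoint from $K_u^{D'}$. Some embeddings remain, because $\Sigma$ is good.

The remaining embeddings agree at $v$ and hence on $E$. After renaming nodes, we may assume that they are the identity on $E$ and that $u=v$. Then $r\res E$ extends $s$, and it forces that $D'$, $r\res(D'\setminus E)$ and these embeddings form an obstruction to $(\bar q,i)$. This contradicts the choice of $s$.
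\end{proof}

\section{The class splitting principle is not provable in KM}

\begin{theorem}\label{t.main}
Let $\V$ be a countable model of $\KM+\DCO$, and let $S$ be a stationary class of $\V$ with fat complement. Then $\V$ has an extension $\V^+\models\KM$ in which $S$ is an atom, every stationary class contains an atom, and some $F:\Ord\to\omega$ is constant on no stationary class.
\end{theorem}

\begin{proof}
Pass to the model of lemma~\ref{l.prep} and replace $S$ by $S\cap C$, as above. This replacement does not affect whether $S$ is an atom in an extension.

A \emph{stage} is a triple $(\Sigma,D,p)$, where $\Sigma$ is a good system, $D$ is a $\Sigma$-diagram and $p\in\P_D$. It is \emph{extended} by $(\Sigma',D',p')$ if $\Sigma\of\Sigma'$, $D$ is a subdiagram of $D'$, and $p'\res D\le p$. This preorder is definable in $\V$. Since $\V$ is countable, there is a filter $\Gamma$ of stages that meets every dense collection definable in $\V$ with parameters.

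Whenever $D$ occurs in a stage of $\Gamma$, the conditions on $D$ occurring in $\Gamma$ form a $\V$-generic filter $G_D$, by lemma~\ref{l.diagram}(1). The models $\V[G_D]$ form a directed family of models of $\KM$ with the same sets. Let $\V^+$ be their union. It satisfies global choice and class replacement, so to see that it satisfies $\KM$ we need only check comprehension.

\medskip\noindent\emph{The forcing relation.} Consider formulas whose parameters are sets and $\P_E$-names for subdiagrams $E$ of $D$. Define what it means for $(\Sigma,D,p)$ to force such a formula, by the usual recursion.
\begin{itemize}
\item It forces an atomic formula about sets if that formula is true. It forces $x\in\dot X$, for a $\P_E$-name $\dot X$, if $p\res E$ does so in $\P_E$.
\item It forces $\varphi\wedge\psi$ if it forces both. It forces $\neg\varphi$ if no extension forces $\varphi$.
\item It forces $\forall x\,\varphi(x)$ if it forces $\varphi(a)$ for every set $a$.
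\item It forces $\forall X\,\varphi(X)$ if every extension forces $\varphi(\dot X)$ for every name $\dot X$ over a subdiagram of that extension's diagram.
\end{itemize}
For each formula this relation is definable in $\V$. The standard inductions show that forcing persists to extensions, that a stage not forcing $\varphi$ has an extension forcing $\neg\varphi$, and that $\V^+\models\varphi$ exactly when some stage in $\Gamma$ forces $\varphi$. The relation is also invariant under renaming the nodes of $D$, an operation that leaves the types unchanged.

We need one further property.
\begin{quote}
$(\dagger)$\quad If $(\Sigma,D,p)$ forces $\varphi$, and the names in $\varphi$ are over a subdiagram $E$, then $(\Sigma,E,p\res E)$ forces $\varphi$.
\end{quote}
Otherwise some $(\Sigma',D',p')$ extending $(\Sigma,E,p\res E)$ forces $\neg\varphi$. By renaming the nodes outside $E$, we may assume $D\cap D'=E$. Then
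$$\bigl(\Sigma',\ D\cup D',\ p'\cup p\res(D\setminus E)\bigr)$$
is a stage by lemma~\ref{l.diagram}(1), and it forces both $\varphi$ and $\neg\varphi$, which is impossible.

\medskip\noindent\emph{Comprehension.} Let $\varphi(x)$ have its class parameters named over a diagram $E$ occurring in $\Gamma$. Call a good system $\Sigma^*$, containing the types of $E$, \emph{decisive} if for every set $x$ the class of $q\in\P_E$ such that $(\Sigma^*,E,q)$ decides $\varphi(x)$ is dense.

Every good system $\Sigma$ containing the types of $E$ is included in a decisive one. To see this, enumerate $V\times\P_E$ as $\gen{(x_\alpha,q_\alpha)\mid\alpha\in\Ord}$. Using $\DCO$, choose an increasing sequence of good systems $\Sigma_\alpha\supseteq\Sigma$ such that $(\Sigma_\alpha,E,q)$ decides $\varphi(x_\alpha)$ for some $q\le q_\alpha$. Each step is possible: the union $\Sigma_{<\alpha}$ of $\Sigma$ and the earlier systems is good, some extension of $(\Sigma_{<\alpha},E,q_\alpha)$ decides $\varphi(x_\alpha)$, and $(\dagger)$ applies to that extension. The union of all the $\Sigma_\alpha$ is good and decisive.

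By genericity, some stage of $\Gamma$ has a decisive system $\Sigma^*$. By comprehension in $\V$,
$$\dot Y=\{(q,x)\mid(\Sigma^*,E,q)\text{ forces }\varphi(x)\}$$
is a $\P_E$-name. For each $x$, some $q\in G_E$ is such that $(\Sigma^*,E,q)$ decides $\varphi(x)$, and that stage belongs to $\Gamma$. So the value of $\dot Y$ is $\{x\mid\V^+\models\varphi(x)\}$. Thus $\V^+\models\KM$.

\medskip\noindent\emph{The function $F$.} For each $n$, consider the club type with empty domain, $n_t=n$ and $B_t=\emptyset$. By lemma~\ref{l.add} it can be added to any good system, and a node of this type can then be added to the diagram. By genericity, each $R_n$ contains a club in $\V^+$. Since $F^{-1}\{n\}$ is disjoint from $R_{n+1}$, the function $F$ is constant on no stationary class. It follows too that a class which is small in some $\V[G_D]$ is nonstationary in $\V^+$.

\medskip\noindent\emph{Seeds are atoms.} Let $v$ be a seed of a diagram occurring in $\Gamma$. Each club of $\V^+$ lies in some $\V[G_D]$ where $v$ is a seed of $D$, and there $H_v\supseteq K^D_v$ is large. So $H_v$ is stationary in $\V^+$.

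Let $A_0,A_1$ be complementary classes of ordinals in $\V^+$, with names forced to be complementary. Consider any stage $(\Sigma,D,p)$ whose diagram includes $v$ and the diagram for these names. Take $q$, $i$ and $t$ from lemma~\ref{l.key}. Adjoin to $D$ a node $w$ of type $t$, with $e_w$ the inclusion of $D$. Then
$$\bigl(\Sigma\cup\{t\},\ D\cup\{w\},\ q\cup\{(w,\emptyset)\}\bigr)$$
extends the given stage, and it forces that the club added at $w$ avoids $H_v\cap A_i$. By genericity, one of $H_v\cap A_0$ and $H_v\cap A_1$ is nonstationary in $\V^+$. So $H_v$ is an atom. In particular, $S=H_*$ is an atom.

\medskip\noindent\emph{Every stationary class contains an atom.} Let $X$ be stationary in $\V^+$, and consider any stage $(\Sigma,D,p)$ over which $X$ has a name. Strengthen $p$ to decide, in $\P_D$, whether $X\setminus U_D$ is large. Suppose it forces largeness. Let $t$ be the seed type with domain $D$ for which $X_t$ is $X\setminus U_D$ if $p\in G_D$, and is $\Ord\setminus U_D$ otherwise. This is a type by lemma~\ref{l.step}(1), and $\Sigma\cup\{t\}$ is good by lemma~\ref{l.add}. Adjoining a node $w$ of type $t$, with $e_w$ the inclusion of $D$, gives a stage that forces $H_w\of X$.

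By genericity, then, either $X$ contains an atom $H_w$, or $X\setminus U_D$ is small in $\V[G_D]$ for some $D$ occurring in $\Gamma$. In the second case $X\setminus U_D$ is nonstationary in $\V^+$. So $X\cap H_v$ is stationary for one of the finitely many seeds $v$ of $D$. Being a stationary subclass of an atom, $X\cap H_v$ is itself an atom.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $\V\models\KM$ be countable. If $\DCO$ fails, use theorem~\ref{t.marek} to pass to a submodel with the same sets in which it holds, retaining the prescribed class $S$ if there is one. In the submodel, $S$ is still stationary with fat complement. If no class is prescribed, force with $\N(\Ord)$. By lemmas~\ref{l.dc}, \ref{l.basic} and~\ref{l.seed}, this preserves $\DCO$ and adds a stationary class with fat complement. Now apply theorem~\ref{t.main}.
\end{proof}

\begin{corollary}
The theory $\KM$ together with clauses \textup{(1)} and \textup{(2)} of the main theorem is conservative over $\KM$ for first-order statements about sets.
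\end{corollary}

\begin{proof}
A first-order statement unprovable in $\KM$ fails in some countable model of $\KM$, and hence in the corresponding model $\V^+$.
\end{proof}

\begin{corollary}
If the inaccessible cardinals form a stationary class in a countable model of $\KM$, then they form an atom in some model of $\KM$ with the same sets.
\end{corollary}

\begin{proof}
Given a club $C$ and an infinite ordinal $\beta$, the first $\beta+1$ limit points of $C$ above $\beta$ form a closed set of singular ordinals. So the complement of the class of inaccessibles is fat.
\end{proof}

\begin{corollary}
Let $\V$ be a countable model of $\KM+\DCO$ in which every set is constructible. A class $S$ of $\V$ is an atom in some extension of $\V$ satisfying $\KM$ if and only if, in $\V$, it is stationary and has fat complement.
\end{corollary}

\begin{proof}
One direction is theorem~\ref{t.main}. For the other, apply theorem~\ref{t.L} in the extension, and note that stationarity and fatness are downward absolute to $\V$.
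\end{proof}

\section{Questions}\label{s.questions}

In the models above, the class $\Cof_\lambda$ of ordinals of cofinality $\lambda$ contains an atom for every infinite regular $\lambda$. The complement of $\Cof_\lambda$ is never fat, so by theorem~\ref{t.L} the class $\Cof_\lambda$ is not itself an atom when $V=L$.

\begin{question}
Is it consistent with $\KM$, relative to large cardinals, that $\Cof_\omega$ is an atom?
\end{question}

In such a model, for every class $A$ and every ordinal $\beta$, there would be a closed set of order type $\beta+1$ whose limit points of countable cofinality lie all inside $A$ or all outside $A$. For $\beta=\omega_1$ this is a form of Friedman's property \cite{Fri}, and it follows from Martin's Maximum \cite{FMS}. We do not know whether it can hold for all $\beta$.

Our construction needed $\DCO$ only to obtain decisive systems.

\begin{question}
Does every countable model of $\KM$ have an extension satisfying $\KM$ in which there is an atom?
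\end{question}

\end{document}
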